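# Collisions and non-integrability of the variable-length multiple pendulum: no additional first integral for any masses and lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the swinging Atwood machine carrying a chain of pendulums, with $N\ge2$ swinging masses in total. For $N=2$, Szumiński and Kapitaniak excluded Liouville integrability outside an infinite sequence of mass ratios and conjectured that the remaining cases are not integrable either. We prove their conjecture in a stronger form. For every $N\ge 2$ and all positive masses and lengths, the system has no first integral independent of the energy, even among real-analytic or real-meromorphic functions. The same holds on each sufficiently high energy level separately. The obstruction is a logarithmic term in the deflection of orbits passing close to the pulley.

**Keywords:** Variable-length pendulum; Swinging Atwood machine; First integrals; Collision orbits; Non-integrability

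## 1. Introduction and motivation

Pendulum systems are a classical testing ground for integrability. Their equations are easy to write down, yet additional first integrals can hide at isolated values of the parameters. A good example is the swinging Atwood machine, which is integrable when the counterweight is three times heavier than the bob [1]. Its non-integrability at other mass ratios was studied by Casasayas, Nunes and Tufillaro [2]. The first variational equations leave a sequence of ratios undecided, and Martínez and Simó [3] treated these with variational equations of higher order.

Recent work on variable-length models includes the double spring pendulum [4] and the machine with a massive string [5]. It relies on the Morales–Ramis theory [6], according to which meromorphic Liouville integrability forces the differential Galois group of the variational equations to have an Abelian identity component.

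The closest work to ours is that of Szumiński and Kapitaniak [7] on the variable-length double pendulum with bobs $m_1,m_2$ and counterweight $M$. Working in the range $M>m_1+m_2$, they showed that Liouville integrability requires

$$
\frac{M}{m_1+m_2}=1+\frac{4}{n(n+3)-2},\qquad n=1,2,\dots
$$

They excluded $n=1$ and, on numerical evidence, stated non-integrability for all $n$ as their Conjecture 1. Their theorems also leave open the existence of a single additional integral, since the system has three degrees of freedom.

In this paper we settle both questions, for all masses and for chains of any length. We work in the real phase space, so an integral need not extend to the complex one. The main step shows that a first integral is determined by its values on the orbits which hit the pulley, and that these values do not depend on the direction of the impact.

Several tools come from earlier work. We blow up the collision following McGehee [8]. Shibayama [9] used such a blow-up to exclude real-meromorphic integrals of homogeneous systems with two degrees of freedom. Transitions near manifolds of saddles were studied by Duignan and Dullin [10,11]. Chains of collision orbits appear in Bolotin's degenerate billiards [12], and we construct them by the anti-integrable limit of Aubry and Abramovici [13]. We also use Ziglin's lowest-order terms of integrals [14] and Moser's argument on analytic functions on a horseshoe [15].

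Sec. 2 introduces the model. Sec. 3 describes the motion near the pulley and a family of orbits which begin and end there. The main theorem is stated and proved in Sec. 4, and Sec. 5 concludes. Two classical facts are recalled in the Appendix.

## 2. Description of the system

A mass $m_1$ swings in a vertical plane at a distance $r>0$ from a point-like pulley. A string joins it to a counterweight $M$, which moves vertically. Masses $m_2,\dots,m_N$ hang successively from $m_1$ on massless rods of lengths $l_2,\dots,l_N$. As in the equations of [7], the string is a holonomic constraint and $r$ has no upper bound.

Let $\varphi$ and $q=(\varphi_2,\dots,\varphi_N)$ be the angles of the string and of the rods with the downward vertical. We treat them as real variables, so first integrals are not assumed periodic in them. Put

$$
\mathbf e(\beta)=(\cos\beta,\sin\beta),\qquad \mathbf n(\beta)=(-\sin\beta,\cos\beta).
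$$

The vector $\mathbf i=\mathbf e(0)$ points downwards, and we abbreviate $\mathbf e=\mathbf e(\varphi)$, $\mathbf n=\mathbf n(\varphi)$. The position and velocity of $m_1$ are

$$
\mathbf x=(x_1,x_2)=r\mathbf e,\qquad \mathbf u=(u_1,u_2)=v\mathbf e+\eta\mathbf n,\qquad v=\dot r,\quad \eta=r\dot\varphi .
$$

With $m=m_1+\dots+m_N$ and $\nu_j=(m_j+\dots+m_N)l_j$, the Lagrangian reads

$$
L=\frac M2v^2+\frac m2|\mathbf u|^2+\mathbf u\cdot C\dot q+\frac12\dot q\cdot B\dot q-gr(M-m\cos\varphi)-V(q). \tag{2.1}
$$

Here $V=-g\sum_j\nu_j\cos\varphi_j$, and the matrix $C$ has columns $\nu_j\mathbf n(\varphi_j)$. The matrix $B$ is symmetric and positive definite, with $B_{jk}=l_j\nu_k\cos(\varphi_j-\varphi_k)$ for $j\le k$. For $N=2$ this is the model of [7], with $\mu_1=M/m$ and $\mu_2=m_2/m$.

The Lagrange equations are

$$
\begin{gathered}
m(\dot{\mathbf u}-g\mathbf i)+\frac{d}{dt}(C\dot q)=-T\mathbf e,\qquad
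B\ddot q+C^{T}(\dot{\mathbf u}-g\mathbf i)+\gamma=0,\\
T=M(g+\ddot r)=M\left(g+\mathbf e\cdot\dot{\mathbf u}+\eta^2/r\right),
\end{gathered}\tag{2.2}
$$

where $T$ is the tension and $\gamma_j=\sum_kB_{jk}(0)\sin(\varphi_j-\varphi_k)\dot\varphi_k^2$. Define

$$
A=mI-CB^{-1}C^T,\qquad \mathbf c=\sum_j\nu_j\dot\varphi_j^2\,\mathbf e(\varphi_j)+CB^{-1}\gamma .
$$

Eliminating $\ddot q$, we obtain

$$
A(\dot{\mathbf u}-g\mathbf i)=\mathbf c-T\mathbf e,\qquad
T=\frac{g(1+\cos\varphi)+\mathbf e\cdot A^{-1}\mathbf c+\eta^2/r}{M^{-1}+\mathbf e\cdot A^{-1}\mathbf e}. \tag{2.3}
$$

The form $\frac12\mathbf u\cdot A\mathbf u$ is the minimum over $\dot q$ of the kinetic energy of the swinging masses. It is at least $\frac12m_1|\mathbf u|^2$. Equality holds for $\mathbf u=\mathbf n(\varphi_2)$, because the other masses can then stay at rest. Hence $\mathbf n(\varphi_2)$ and $\mathbf e(\varphi_2)$ are eigenvectors of $A$, with respective eigenvalues $m_1$ and

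$$
a(q)=m-\mathbf d\cdot B^{-1}\mathbf d\ \ge m_1,\qquad d_j=\nu_j\sin(\varphi_2-\varphi_j). \tag{2.4}
$$

Finally, let $p=B\dot q+C^T\mathbf u$ be the momentum conjugate to $q$, and put

$$
z=(q,p),\qquad \hat A=A+M\mathbf e\mathbf e^T,\qquad \alpha=\mathbf e\cdot\hat A\mathbf e,\qquad D=\det\hat A .
$$

The energy becomes

$$
H=\tfrac12\mathbf u\cdot\hat A\mathbf u+h(z)+gr(M-m\cos\varphi),\qquad h=\tfrac12p\cdot B^{-1}p+V(q).
$$

Throughout, we fix $E>V_0:=\max V$ and consider the level $\mathcal E=\{H=E,\ r>0\}$. It is regular, since an equilibrium has $H=V(q)$. It is connected, because for any angles the admissible $r$ form an interval starting at zero. The domain $\mathcal D=\{z:h(z)<E\}$ is also connected.

## 3. The dynamics

### 3.1. The collision manifold

We multiply the vector field by $r$ and denote the new time derivative by a prime. Then

$$
r'=rv,\qquad \varphi'=\eta,\qquad \mathbf u'=-M\eta^2\hat A^{-1}\mathbf e+r\mathbf G,\qquad z'=rZ(\mathbf u,z), \tag{3.1}
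$$

where $Z=(\dot q,\partial_qL)$ and

$$
\hat A\mathbf G=gA\mathbf i+\mathbf c(\mathbf u,z)-Mg\mathbf e. \tag{3.2}
$$

This system is analytic at $r=0$. At energy $E$ it has two manifolds of equilibria,

$$
\mathcal C^\pm=\left\{r=\eta=0,\quad v=\pm\sqrt{2(E-h)/\alpha},\quad z\in\mathcal D\right\}.
$$

If we drop the terms $r\mathbf G$ and $rZ$, then $z$ is frozen and (3.1) describes the geodesics of a flat cone:

$$
d\mathbf x\cdot A\,d\mathbf x+M\,dr^2=d\rho^2+\rho^2d\theta^2,\qquad
\rho=r\sqrt\alpha,\quad \theta=\int_0^\varphi\frac{\sqrt D}{\alpha}\,d\varphi. \tag{3.3}
$$

We use $w=(\theta,z)\in\mathbb R\times\mathcal D$ as coordinates on $\mathcal C^\pm$.

Along a geodesic missing the vertex, $\theta$ changes by $\pi\operatorname{sgn}\eta$. The frozen equations for $(\varphi,\mathbf u,z)$ coincide with (3.1) on $r=0$. Thus the orbits in $r=0$ with $\operatorname{sgn}\eta=\varsigma$ join $w\in\mathcal C^-$ to

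$$
\Pi^0_\varsigma(w)=(\theta+\varsigma\pi,z)\in\mathcal C^+,\qquad \varsigma=\pm1 .
$$

Let $T_0=M(g+\mathbf e\cdot\mathbf G)$ denote the tension (2.3) at $\eta=0$.

**Lemma 1.** *Near each point of $\mathcal C^\pm$, the level $H=E$ has analytic coordinates $(r,y,w)$, with $y=\eta\sqrt D+O(r)$ and $w$ extending the coordinates on $\mathcal C^\pm$, in which the orbits satisfy*

$$
r\frac{dy}{dr}=-y\left(1+ry\,d(r,y,w)\right),\qquad \frac{dw}{dr}=y\,\chi(r,y,w). \tag{3.4}
$$

*The functions $d$ and $\chi$ are analytic, and*

$$
\chi(0,0,w)=\frac{T_0}{v^3D}\,\partial_\theta . \tag{3.5}
$$

*Proof.* Put

$$
y_0=\eta\sqrt D,\qquad w_0=\left(\theta+\arctan\frac{y_0}{\mathbf e\cdot\hat A\mathbf u},\ z\right).
$$

Since $\partial_vH=\alpha v\ne0$ on $\mathcal C^\pm$, the functions $(r,y_0,w_0)$ are local coordinates on the level. For the cone, $ry_0=\rho^2\dot\theta$ is the angular momentum and $r\,\mathbf e\cdot\hat A\mathbf u=\rho\dot\rho$. So the first component of $w_0$ is the direction of the geodesic in the unrolled cone. The frozen system therefore conserves $ry_0$ and $w_0$, and the full system has the form

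$$
r\frac{dy_0}{dr}=-y_0+rd_0,\qquad \frac{dw_0}{dr}=\chi_0,
$$

with analytic $d_0,\chi_0$.

Proposition A.1 gives analytic solutions $y_0=Y(r,w)$, $w_0=W(r,w)$ with $Y(0,w)=0$ and $W(0,w)=w$. Define $w$ by $w_0=W(r,w)$, and set $y_1=y_0-Y(r,w)$. Then $dw/dr$ is divisible by $y_1$, and $r\,dy_1/dr=-y_1(1+rd_1)$ with analytic $d_1$. The substitution $y=y_1\exp\int_0^rd_1(s,0,w)\,ds$ yields (3.4).

To compute $\chi$, take any analytic function $\Psi(r,y,w)$. By (3.4), the Taylor coefficient of $ry$ in $r\,d\Psi/dr$ equals $\chi\cdot\partial_w\Psi$ at $r=y=0$. We apply this to $z$ and $\mathbf u$.

On $r=0$ we have $y'=-vy$ and $w'=0$. Comparison with (3.1) gives, at $r=y=0$,

$$
\partial_y\mathbf u=0,\quad \partial_yz=0,\quad \partial_yv=0,\quad
\partial_y\eta=\frac1{\sqrt D},\quad \partial_y\varphi=-\frac1{v\sqrt D}.
$$

The equation $\eta'=\mathbf n\cdot\mathbf u'-v\eta$ on $y=0$ gives $\partial_r\eta=\mathbf n\cdot\mathbf G/(2v)$ at the same point.

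It follows that $r\,dz/dr=rZ/v$ has no term in $ry$, so the $z$-component of $\chi(0,0,w)$ vanishes. The coefficient of $ry$ in $r\,d\mathbf u/dr$ is

$$
-\frac{\partial_\varphi\mathbf G+M(\mathbf n\cdot\mathbf G)\hat A^{-1}\mathbf e}{v^2\sqrt D}
=\frac{T_0}{v^2\sqrt D}\,\hat A^{-1}\mathbf n ,
$$

where the equality follows by differentiating (3.2) in $\varphi$ at fixed $\mathbf u,z$. Take the scalar product with $\mathbf n$. Since $\mathbf n\cdot\hat A^{-1}\mathbf n=\alpha/D$, and $\mathbf n\cdot\partial_\theta\mathbf u=v\alpha/\sqrt D$ on $\mathcal C^\pm$, we obtain (3.5). ∎

The lines $y=0$, $w=\mathrm{const}$ are the *ejection orbits*, which start at $w\in\mathcal C^+$, and the *collision orbits*, which end at $w\in\mathcal C^-$. They are analytic in the physical time up to $r=0$, because $dt/dr=1/v$.

### 3.2. The passage map

Choose $\delta>0$ so that the charts in use cover $|r|,|y|<2\delta$. On the local sections $\Sigma^\pm=\{r=\delta\}$ near $\mathcal C^\pm$ we take the coordinates $(b,w)$, where $b=\delta y$. Define analytic functions

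$$
\kappa^\pm=\left.\frac{T_0}{|v|^3D}\right|_{\mathcal C^\pm},\qquad
K_\varsigma=\kappa^-+\kappa^+\circ\Pi^0_\varsigma .
$$

**Lemma 2.** *Take $\Sigma^-$ near $w_*\in\mathcal C^-$ and $\Sigma^+$ near $\Pi^0_\varsigma(w_*)$. For small $\varsigma b>0$ and $w$ near $w_*$, the flow defines a map $\Pi_\varsigma$ from $\Sigma^-$ to $\Sigma^+$, and*

$$
\Pi_\varsigma(b,\theta,z)=\Big(b+O(b^2\ln|b|),\ \ \theta+\varsigma\pi+K_\varsigma(w)\,b\ln\tfrac1{|b|}+O(b),\ \ z+O(b)\Big). \tag{3.6}
$$

*The expansion holds uniformly for $w$ in a complex polydisc around $w_*$. The map is locally biholomorphic in a complex neighbourhood of these points $(b,w)$.*

*Proof.* In either chart, $J=ry$ satisfies

$$
\frac{dJ}{d\ln r}=-J^2d,\qquad \frac{dw}{d\ln r}=J\chi .
$$

Let $r_1$ have modulus comparable to $|b|$, with $|\arg r_1|<1$. Integrate, in either direction, along the straight segment in the $\ln r$-plane between $\delta$ and $r_1$, starting with $J=b+O(b^2\ln|b|)$.

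The segment has length $O(\ln|b|)$. Hence $J$ keeps this form and $w$ changes by $O(b\ln|b|)$. The solution stays in the chart if $|b/r_1|\le\delta$. Along it, $\chi$ differs from the initial value of $\chi(0,0,w)$ by $O(|r|+|b/r|+|b\ln|b||)$, and this error has a bounded integral. Therefore

$$
\Delta w=b\,\chi(0,0,w)\,\Delta\ln r+O(b). \tag{3.7}
$$

We now divide the passage into three parts.

First, go from $\Sigma^-$ to $r=\varsigma b/\delta$. Here $v<0$, so (3.5) and (3.7) give the increment $\kappa^-b\ln(1/|b|)\,\partial_\theta+O(b)$ of $w$. The end point is close to $(0,\varsigma\delta,w_*)$.

Second, apply the flow of (3.1) for a fixed time, long enough to bring $(0,\varsigma\delta,w_*)$ into the outgoing chart with $0<|y|<\delta/2$. This map is locally biholomorphic and multiplies $r$ by a factor close to a positive constant. On $r=0$ it sends $w$ to $\Pi_\varsigma^0(w)$, so in general it does so up to $O(b)$. It changes $J$ by $O(b^2)$, because $J=ry_0+O(r^2)$ in both charts and $(ry_0)'=O(r^2)$.

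Third, go out to $r=\delta$. By (3.7) this adds $\kappa^+b\ln(1/|b|)\,\partial_\theta+O(b)$.

The composition has the form (3.6). It is a transition map between transversal sections of a holomorphic vector field, and hence locally biholomorphic. For real data the whole path is a real orbit with $r>0$. ∎

We omit the subscript when $\varsigma=+1$, writing $\Pi$, $\Pi^0$ and $K$.

### 3.3. The free-fall orbits

For every $q$, equations (2.2) have the solution

$$
\varphi=\pi,\qquad r=\tfrac g2\,t(\tau-t),\qquad q=\mathrm{const},\qquad T=0, \tag{3.8}
$$

with energy $E=\frac18(M+m)g^2\tau^2+V(q)$. The mass $m_1$ leaves the pulley vertically upwards and falls back, while the chain keeps its shape. Thus (3.8) is an *ejection–collision orbit*.

Let $\omega_1,\dots,\omega_{N-1}$ be the frequencies of small oscillations of $h$ at $z=0$, that is, of the chain hanging from a fixed point.

**Lemma 3.**

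1. *Along (3.8), the hypersurfaces of ejection orbits and of collision orbits intersect transversally in $\mathcal E$. The initial and final points of the orbits in the intersection form analytic graphs $\mathcal K^\pm\subset\mathcal C^\pm$ over open subsets of $\mathcal D$. These orbits define a local analytic diffeomorphism $S$ from the initial value $z$ to the final value $\bar z$.*

2. *For an open dense set of $q$, the function $K$ is non-zero at the final point of (3.8).*

3. *For the orbit with $q=0$ we have $S(0)=0$. In the canonical normal-mode coordinates of $h$, the differential $dS(0)$ is the direct sum of the blocks*

$$
\begin{pmatrix}1-\frac12\omega_j^2\tau^2&\tau\\[2pt] -\omega_j^2\tau\left(1-\frac14\omega_j^2\tau^2\right)&1-\frac12\omega_j^2\tau^2\end{pmatrix}. \tag{3.9}
$$

*Proof.* (1) The quantities $T$, $\mathbf c$ and $\gamma$ vanish to second order along (3.8). The variational equations are therefore $\delta\ddot{\mathbf x}=0$, $\delta\ddot q=0$. Variations tangent to the ejection hypersurface have $\delta x_2(0)=0$, and those tangent to the collision hypersurface have $\delta x_2(\tau)=0$.

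Varying the initial $\theta$ at fixed $z$ gives $\delta x_2=t\,\delta u_2$ with $\delta u_2\ne0$. This variation is not tangent to the collision hypersurface. Transversality follows, and the implicit function theorem shows that $\mathcal K^+$ is a graph. Time reversal gives the same for $\mathcal K^-$.

(2) The value of $K$ at the final point is analytic in $q\in\mathbb R^{N-1}$, so one non-zero value suffices. Since $\kappa^-=0$ there, we need $T_0\ne0$ at the image of this point under $\Pi^0$. Let $\varphi_*$ be the angle of the string at the image.

Take a straight chain, $\varphi_2=\dots=\varphi_N=\beta$, with $\beta=\pi/4$ or $\beta=5\pi/4$. Both choices give the same $A$, and hence the same $\varphi_*$. For a straight chain $\gamma=0$ and $a=m$. By (2.3), $T_0$ has the sign of

$$
g(1+\cos\varphi_*)+\frac{\cos(\varphi_*-\beta)}m\sum_j\nu_j\dot\varphi_j^2, \tag{3.10}
$$

where $\dot q$ is evaluated at the image point.

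Choose $\beta$ so that $\cos(\varphi_*-\beta)\ge0$. If $\cos\varphi_*\neq-1$, then (3.10) is positive. Otherwise $\cos(\varphi_*-\beta)>0$, and $\mathbf u$ changes from vertically downwards to vertically upwards. Since $\Pi^0$ preserves $p$, at the image point we have

$$
B\dot q=C^T(\mathbf u_{\rm in}-\mathbf u_{\rm out})\ne0,
$$

because $\sin\beta\neq0$. So (3.10) is again positive.

(3) Along this orbit $z\equiv0$, so a variation of the flight time does not affect $\delta\bar z$. Ejection–collision variations have $\delta x_2\equiv0$ and constant $\delta\dot q$. Since $u_1=-g\tau/2$ at the start and $u_1=g\tau/2$ at the end,

$$
\delta p=B\,\delta\dot q+\tfrac\tau2V''(0)\,\delta q,\qquad
\delta\bar q=\delta q+\tau\,\delta\dot q,\qquad
\delta\bar p=B\,\delta\dot q-\tfrac\tau2V''(0)\,\delta\bar q .
$$

In normal modes $B(0)=I$ and $V''(0)=\operatorname{diag}(\omega_j^2)$, which gives (3.9). ∎

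Part (2) uses the presence of the chain. For the integrable machine with $N=1$ and $M=3m$, the total angle of the cone is $\pi$. Then $\cos\varphi_*=-1$, and $K$ vanishes at the end of the free fall.

## 4. Integrability

A function is *real-meromorphic* if it is locally a quotient of real-analytic functions. This class contains the real-analytic functions. It also contains the real and imaginary parts, on the real phase space, of all functions meromorphic in complex coordinates and velocities.

**Theorem 1.** *Let $N\ge2$, and let $g$, $M$, $m_1,\dots,m_N$, $l_2,\dots,l_N$ be arbitrary positive numbers. There exists $E_*$ such that, for every $E>E_*$, each real-meromorphic first integral of system (2.1) on the level $H=E$ is constant.*

*Consequently, every real-meromorphic first integral $F$ on the phase space satisfies $dF\wedge dH=0$. In particular, the system is not Liouville integrable with real-analytic or meromorphic integrals, and Conjecture 1 of [7] holds.*

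The second part follows from the first. Near a point with $H>E_*$ at which $F$ is analytic, $F$ is constant on the energy levels. Hence $dF\wedge dH$ vanishes there, and then everywhere by the identity theorem.

To prove the first part, we reduce it to a problem on $\mathcal D$. We then treat $N\ge3$ and $N=2$ separately.

### 4.1. The reduction to the collision manifold

Let $F\not\equiv0$ be a real-meromorphic first integral on $\mathcal E$, and let $F_\pm$ be its restrictions to $\Sigma^\pm$. Near points of $b=0$ we write

$$
F_-=b^kP/Q,\qquad F_+=b^{\tilde k}\tilde P/\tilde Q .
$$

In each fraction, the numerator and denominator are coprime holomorphic germs not divisible by $b$. The integers $k,\tilde k$ are locally constant, and hence constant on $\mathcal C^\pm$. Since $F$ is a first integral,

$$
F_+\circ\Pi_\varsigma=F_- . \tag{4.1}
$$

Letting $b\to0$ at a generic $w$ shows that $\tilde k=k$.

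**Lemma 4.** *Let $\mathcal K\subset\mathcal C^-$ be a connected analytic graph over an open subset of $\mathcal D$, with $K\not\equiv0$ on $\mathcal K$. Then neither $P(0,\cdot)$ nor $Q(0,\cdot)$ vanishes on a non-empty open part of $\mathcal K$.*

*Proof.* It suffices to treat $P$, since $1/F$ is also a first integral. Suppose that $P(0,\cdot)$ vanishes on an open part of $\mathcal K$. At a generic point $w_*=(\theta_*,z_*)$ of this part, $K(w_*)\ne0$ and the functions

$$
P_0(\theta)=P(0,\theta,z_*),\qquad \tilde P_0(\theta)=\tilde P(0,\theta+\pi,z_*)
$$

are not identically zero. Let $n\ge1$ be the order of the zero of $P_0$ at $\theta_*$. Choose a small closed complex disc around $\theta_*$ in which $P_0$ and $\tilde P_0$ have no zeros away from the centre.

By Lemma 2, identity (4.1) extends to complex $w$. As $\Pi$ is locally biholomorphic, it identifies the zero divisors of $F_-$ and $F_+$ off $b=0$. Thus, for small $b>0$, the function

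$$
R_b(\theta)=\frac{\tilde P(\Pi(b,\theta,z_*))}{P(b,\theta,z_*)}
$$

is holomorphic and has no zeros in the disc. On the boundary circle, (3.6) gives

$$
R_b\,\frac{P_0}{\tilde P_0}=1+K\,\frac{\partial_\theta\tilde P_0}{\tilde P_0}\,b\ln\frac1b+O(b). \tag{4.2}
$$

Comparing winding numbers, we see that $\tilde P_0$ also has a zero of order $n$ at $\theta_*$. The left side of (4.2) is therefore holomorphic in the disc. Integration over the circle yields

$$
0=2\pi\mathrm i\,nK(w_*)\,b\ln\frac1b+O(b),
$$

which is impossible as $b\to0$. ∎

**Lemma 5.** *If $F$ is not constant, then there is a non-constant real-meromorphic function $f$ on $\mathcal D$ such that*

$$
F_\pm(0,\theta,z)=f(z).
$$

*Moreover, $F$ is $2\pi$-periodic in $\varphi$.*

*Suppose that an analytic family of ejection–collision orbits has end points forming connected graphs $\mathcal K^\pm$ and induces a diffeomorphism $S:z\mapsto\bar z$. If $K\not\equiv0$ on $\mathcal K^-$, then $f\circ S=f$.*

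*Proof.* We first show that $k=0$ for every first integral $F\not\equiv0$. If $k>0$, then $F$ vanishes on generic ejection orbits. By Lemma 3(1), the ejection orbits near (3.8) meet $\Sigma^-$ in a hypersurface which cuts $b=0$ transversally along $\mathcal K^-$. The numerator $P$ vanishes on this hypersurface, and hence on $\mathcal K^-$. This contradicts Lemmas 3(2) and 4. The same argument for $1/F$ excludes $k<0$.

Thus the traces $f_\pm=F_\pm|_{b=0}$ are well defined and not identically zero. At a generic $w$, equations (3.6) and (4.1) give

$$
f_-(w)=f_+(\Pi^0w)+K(w)\,\partial_\theta f_+(\Pi^0w)\,b\ln\frac1b+O(b).
$$

Since $K\not\equiv0$, we get $f_-=f_+\circ\Pi^0$ and $\partial_\theta f_+=0$. Both traces therefore equal one function $f(z)$.

We have shown that a first integral with zero trace vanishes identically. Applied to $F-c$ for a constant $c$, this proves that $f$ is not constant. Applied to the difference between $F$ and its translate by $2\pi$ in $\varphi$, it proves the periodicity.

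Finally, by Lemma 4 the denominator $Q$ is non-zero at generic points of $\mathcal K^-$. The flow transports the germs of $F$, so $F$ is analytic along each corresponding orbit. Its value on this orbit equals both $f(z)$ and $f(Sz)$. ∎

It remains to show that such a function $f$ cannot exist for large $E$.

### 4.2. Three or more swinging masses

For $N\ge3$, the total angle of the cone depends on the shape of the chain. This gives a further restriction on $f$.

**Lemma 6.** *If $N\ge3$, then $\{f,a\}=0$, where $a(q)$ is given by (2.4).*

*Proof.* Let $\Theta(q)$ be the increment of $\theta$ when $\varphi$ increases by $2\pi$. With $\beta=\varphi-\varphi_2$ we have

$$
\alpha=(M+a)\cos^2\beta+(M+m_1)\sin^2\beta,\qquad
D=a(M+m_1)\sin^2\beta+m_1(M+a)\cos^2\beta .
$$

The substitution $\tan\beta=\sqrt{(M+a)/(M+m_1)}\,\tan\psi$ in (3.3) gives

$$
\Theta=\int_0^{2\pi}\left(\frac{a\sin^2\psi+m_1\cos^2\psi}{M+a\sin^2\psi+m_1\cos^2\psi}\right)^{1/2}d\psi .
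$$

Hence $d\Theta/da>0$, and it suffices to prove $\{f,\Theta\}=0$. By (2.4), $\Theta$ is not constant.

The sections $\Sigma^\pm$ are symplectic and the maps $\Pi_\varsigma$ preserve their symplectic forms. The Liouville form

$$
(Mv\mathbf e+m\mathbf u+C\dot q)\cdot d\mathbf x+p\,dq
$$

is analytic at $r=0$ and restricts there to $p\,dq$. On $y=0$, its differential has $\partial_r$ in its kernel. This differential is therefore independent of $r$ and equals $dp\wedge dq$. So on $\{b=0\}\subset\Sigma^\pm$ the symplectic form restricts to $dp\wedge dq$, with kernel $\partial_\theta$.

Since the traces do not depend on $\theta$, the Hamiltonian vector fields of $F_\pm$ on $\Sigma^\pm$ are tangent to $b=0$. There they have the form

$$
X_f+\zeta_\pm(\theta,z)\,\partial_\theta ,
$$

where $X_f$ is the Hamiltonian vector field of $f$. A change of section is symplectic and preserves $w$ on $b=0$. Hence $\zeta_\pm$ are well-defined real-meromorphic functions on $\mathcal C^\pm$.

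Near generic points, the local flows of these fields preserve each side of $b=0$. By (4.1), $\Pi_\varsigma$ intertwines them. Letting $b\to0$ from either side, we obtain

$$
\zeta_+(\theta+\pi,z)=\zeta_-(\theta,z)=\zeta_+(\theta-\pi,z).
$$

Thus $\zeta_-$ is $2\pi$-periodic in $\theta$. On the other hand, periodicity of $F$ in $\varphi$ gives

$$
\zeta_-(\theta+\Theta(q),z)=\zeta_-(\theta,z)+X_f\Theta .
$$

Work near a point where $f$ and $\zeta_-$ are analytic. If $n\Theta(q)\in2\pi\mathbb Z$ for some integer $n\ge1$, then iterating the last identity gives $nX_f\Theta=0$. Such $q$ are dense, because $\Theta$ is analytic and not constant. Hence $X_f\Theta\equiv0$. ∎

*Proof of Theorem 1 for $N\ge3$.* We begin with two properties of the normal modes. In the horizontal displacements $Y_j=\sum_{i=2}^jl_i\varphi_i$, the mass matrix of the linearised chain is diagonal. Its stiffness matrix is tridiagonal with non-zero off-diagonal entries. The frequencies are therefore distinct: $0<\omega_1<\dots<\omega_{N-1}$.

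Next, $q=(1,\dots,1)$ is not a mode. The linearised force on $m_j$ at this $q$ is $-gm_j$. A mode would thus satisfy $\omega^2Y_j=g$ for all $j$, whereas $Y_2\ne Y_3$.

By (2.4), the quadratic part $a_2(q)$ of $m-a$ vanishes only on multiples of $(1,\dots,1)$. Hence, in the normal coordinates $\xi_j$, every $\xi_j^2$ has a non-zero coefficient in $a_2$.

Take

$$
E>E_*=\max\left\{V_0,\ \frac{(M+m)g^2}{2\omega_1^2}-V_0\right\}.
$$

Then $\omega_1\tau>2$ in (3.9), and the blocks have real eigenvalues $\lambda_j^{\pm1}$ with $1<|\lambda_1|<\dots<|\lambda_{N-1}|$. Their upper right entries are non-zero. We can therefore choose linear coordinates $\xi_j^\pm$ with

$$
\xi_j=\xi_j^++\xi_j^-,\qquad \xi_j^\pm\circ dS(0)=\lambda_j^{\pm1}\xi_j^\pm .
$$

Suppose that $F$ is not constant. Let $f^\circ$ be the quotient of the lowest homogeneous terms of the numerator and denominator of $f$ at $z=0$. If $f^\circ$ is a constant $c$, replace $f$ by $f-c$, whose lowest term has positive degree. So we may assume that $f^\circ$ is not constant.

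By Lemmas 3, 5 and 6, $f^\circ$ is invariant under $dS(0)$ and $\{f^\circ,a_2\}=0$. Since $dS(0)$ is symplectic,

$$
\{f^\circ,\ a_2\circ dS(0)^{n}\}=0\qquad\text{for all } n\in\mathbb Z. \tag{4.3}
$$

For $j=N-1$, the forms $\lambda_j^{-2n}\,a_2\circ dS(0)^{\pm n}$ converge to non-zero multiples of $(\xi_j^\pm)^2$ as $n\to+\infty$. Thus $f^\circ$ commutes with both $\xi_j^\pm$, and so does not depend on them.

Set these two variables to zero in (4.3) and repeat the argument for $j=N-2,\dots,1$. We find that $f^\circ$ is constant, a contradiction. ∎

### 4.3. The double pendulum

For $N=2$ the function $a$ is constant. We use instead orbits along which the rod makes a full turn. Write $l=l_2$, define $\tau$ by $E=\frac18(M+m)g^2\tau^2-V_0$, and put $\varepsilon=\tau^{-2}$.

**Lemma 7.** *For small $\varepsilon>0$ there is an analytic family of ejection–collision orbits in $\mathcal E$, parametrised by the initial and final angles $(q,\bar q)\in[-1,2\pi+1]^2$. For $q=\bar q$ these are the orbits (3.8). Their initial and final momenta satisfy*

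$$
\frac{\tau p}{m_2l^2}=\frac{g\sin q}{2l\varepsilon}+\Phi(q,\bar q),\qquad
\frac{\tau\bar p}{m_2l^2}=-\frac{g\sin\bar q}{2l\varepsilon}+\bar\Phi(q,\bar q), \tag{4.4}
$$

*where $\Phi,\bar\Phi$ are analytic in $(q,\bar q,\varepsilon)$, including $\varepsilon=0$.*

*There are closed intervals $I_0,I_1$ centred at $0,2\pi$, independent of $\varepsilon$, with the following property. For $q,\bar q\in I_0\cup I_1$, the functions $\Phi(q,\cdot)$ and $\bar\Phi(\cdot,\bar q)$ are injective on $I_0\cup I_1$ and have non-zero derivatives there.*

*Proof.* We rescale by

$$
t=\tau s,\quad r=\tau^2\tilde r,\quad \varphi=\pi+\varepsilon\psi,\quad
\mathbf u=(\tau\tilde u_1,\tilde u_2/\tau),\quad \dot q=\varpi/\tau .
$$

Then $v=\tau\tilde v$ and $\eta=\tilde\eta/\tau$, where

$$
\tilde v=-\tilde u_1\cos\varepsilon\psi-\varepsilon\tilde u_2\sin\varepsilon\psi,\qquad
\tilde\eta=\tilde u_1\frac{\sin\varepsilon\psi}{\varepsilon}-\tilde u_2\cos\varepsilon\psi .
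$$

By (2.3), the vector $\mathbf W=(\dot{\mathbf u}-g\mathbf i)/\varepsilon$ is the sum of an analytic function and an analytic multiple of $\varepsilon\tilde\eta^2/\tilde r$. Here analyticity includes $\varepsilon=0$. The equations become

$$
\begin{gathered}
\tilde r_s=\tilde v,\qquad \tilde r\psi_s=\tilde\eta,\qquad
(\tilde u_1)_s=g+\varepsilon W_1,\qquad (\tilde u_2)_s=W_2,\\
q_s=\varpi,\qquad l\varpi_s=-\mathbf n(q)\cdot\mathbf W .
\end{gathered}\tag{4.5}
$$

The energy relation is also analytic in $\varepsilon$ and reads $\frac12\tilde u_1^2+g\tilde r=\frac18g^2+O(\varepsilon)$.

The points of $\mathcal C^\pm$ under consideration are parametrised by $(q,\varpi,\tilde u_2)$, with $\tilde u_1=\mp g/2+O(\varepsilon)$. Taking $\tilde r$ as the independent variable near them, we can apply Proposition A.1, because the eigenvalues are $-1,0,\dots,0$. Hence the ejection and collision orbits depend analytically on these data and on $\varepsilon$.

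At $\varepsilon=0$ we have $\tilde r=\frac g2s(1-s)$, $x_2=-\tilde r\psi$ and $(x_2)_s=\tilde u_2$. In this limit (2.2) gives $T/\varepsilon=-MW_1$ and

$$
(M+m)W_1=-m_2l(\cos q)_{ss},\qquad mW_2=-m_2l(\sin q)_{ss}.
$$

Inserting these in (4.5), we find that the two functions

$$
X=x_2+\mu_2l\sin q,\qquad
\sigma(q)=\int_0^q\left(1-\mu_2\cos^2\beta-\frac{\mu_2}{1+\mu_1}\sin^2\beta\right)^{1/2}d\beta
$$

are affine in $s$. The integrand is positive, and $x_2=0$ at ejection and at collision.

Fix $(q,\bar q)$ and match an ejection orbit with a collision orbit on the section $\tilde u_1=0$ of the energy level. This gives four equations for the initial and final values of $(\varpi,\tilde u_2)$. At $\varepsilon=0$ they say that two uniform motions in the $(X,\sigma)$-plane, with prescribed positions at $s=0$ and $s=1$ respectively, coincide. This is a non-singular linear system. The implicit function theorem yields the family, and by uniqueness its members with $q=\bar q$ are the orbits (3.8).

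Formula (4.4) follows from

$$
\frac{\tau p}{m_2l^2}=\varpi+\frac{\tilde u_2\cos q}{l}-\frac{\tilde u_1\sin q}{l\varepsilon}.
$$

At $\varepsilon=0$, the uniform motion of $(X,\sigma)$ gives

$$
\begin{aligned}
\Phi&=\sqrt{1-\mu_2}\,[\sigma(\bar q)-\sigma(q)]+\mu_2\sin\bar q&&\text{for } q\in\{0,2\pi\},\\
\bar\Phi&=\sqrt{1-\mu_2}\,[\sigma(\bar q)-\sigma(q)]-\mu_2\sin q&&\text{for } \bar q\in\{0,2\pi\}.
\end{aligned}
$$

At the four points of $\{0,2\pi\}^2$ we thus have $\partial_{\bar q}\Phi=1$ and $\partial_q\bar\Phi=-1$. Moreover, changing one argument from $0$ to $2\pi$ changes the values of $\Phi$ and $\bar\Phi$. The last assertion follows by continuity. ∎

*Proof of Theorem 1 for $N=2$.* Let $\varepsilon$ be small, and suppose that $F$ is not constant. On each square $I_i\times I_j$, the maps $(q,\bar q)\mapsto z$ and $(q,\bar q)\mapsto\bar z$ are diffeomorphisms onto their images. The end points of these orbits therefore form graphs.

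The value of $K$ at the final point is analytic on $[-1,2\pi+1]^2$. By Lemma 3(2), it is not identically zero on the diagonal. So it does not vanish identically on any of the four squares, and Lemma 5 gives

$$
f(z(q,\bar q))=f(\bar z(q,\bar q)) \tag{4.6}
$$

on each of them.

Consider sequences $(q_n)_{n\in\mathbb Z}$ with $\bar z(q_{n-1},q_n)=z(q_n,q_{n+1})$. By (4.4), this condition is

$$
\sin q_n=\frac{l\varepsilon}{g}\left[\bar\Phi(q_{n-1},q_n)-\Phi(q_n,q_{n+1})\right]. \tag{4.7}
$$

Given a code $(j_n)\in\{0,1\}^{\mathbb Z}$, invert the sine near $2\pi j_n$. For small $\varepsilon$, equation (4.7) becomes the fixed-point equation of a contraction of $\prod_nI_{j_n}$ in the supremum norm. Each code thus determines a unique solution, with $q_n=2\pi j_n+O(\varepsilon)$.

If two codes agree at the index $n$, then for small $\varepsilon$ the difference of the corresponding solutions satisfies

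$$
|\Delta q_n|\le\tfrac14\max\left(|\Delta q_{n-1}|,|\Delta q_{n+1}|\right). \tag{4.8}
$$

Hence $(q_0,q_1)$ depends continuously on the code, in the product topology. It also determines the code, by (4.7) and the injectivity in Lemma 7. Let $\Lambda$ be the set of all these pairs.

Change a single symbol $j_n$ and let $n\to+\infty$. We obtain other points of $\Lambda$ converging to the given one. Taking the supremum of (4.8) over non-positive indices shows that they satisfy $|\Delta q_0|\le\frac14|\Delta q_1|$. Letting $n\to-\infty$ similarly gives points with $|\Delta q_1|\le\frac14|\Delta q_0|$. So Proposition A.2 applies to $\Lambda$.

In particular, the denominator of $\hat f(q,\bar q)=f(z(q,\bar q))$ cannot vanish on an open part of $\Lambda$. There is therefore a disc meeting $\Lambda$ in which $\hat f$ is analytic. By (4.6), the germs of $\hat f$ at $(q_0,q_1)$ and $(q_1,q_2)$ are related by an analytic diffeomorphism.

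Take a code with a dense orbit under the shift. The function $\hat f$ has the same value at all points of this orbit lying in the disc. It is thus constant on the part of $\Lambda$ in the disc, and by Proposition A.2 on the whole disc. Since $\mathcal D$ is connected, $f$ is constant. This contradicts Lemma 5 and completes the proof of Theorem 1. ∎

## 5. Conclusions

The variable-length pendulum with a counterweight and at least two swinging masses has no real-meromorphic first integral independent of the energy. For the double pendulum, this settles all the mass ratios left open in [7], covers $M\le m_1+m_2$, and excludes partial integrability. In particular, the additional integral of the swinging Atwood machine with $M=3m$ does not survive the attachment of any pendulum chain, however light.

The theorem concerns integrals defined on the whole phase space or on a whole level of high energy. It makes no claim about integrals defined only at low energy. The symbolic sequences of Sec. 4.3 describe chains of collision orbits, and we have not asserted that collision-free motions follow them.

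## Appendix A. Integrability: auxiliary facts

The first statement is the classical Briot–Bouquet theorem with parameters.

**Proposition A.1.** *Let $\Psi(r,X,\lambda)$ be holomorphic near the origin, with $\Psi(0,0,\lambda)=0$. Assume that no eigenvalue of $\partial_X\Psi(0,0,0)$ is a positive integer. Then, for small $\lambda$, the system $r\,dX/dr=\Psi$ has a unique holomorphic solution with $X(0)=0$. This solution is holomorphic in $(r,\lambda)$.*

*Proof.* Consider series $\sum_{n\ge1}X_nr^n$ with the norm $\sum|X_n|\varrho^n$. The operator $r\,d/dr-\partial_X\Psi(0,0,\lambda)$ has an inverse which is holomorphic in $\lambda$ and bounded uniformly in $\varrho$ and small $\lambda$. The remaining part of $\Psi$ is $O(|r|+|X|^2)$. For small $\varrho$, the equation is therefore a contraction problem on a ball of radius $O(\varrho)$, depending holomorphically on $\lambda$. ∎

The second statement is the argument used for horseshoes in [15].

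**Proposition A.2.** *Suppose that every point of $\Lambda\subset\mathbb R^2$ is a limit of other points of $\Lambda$ along two linearly independent directions. Let $U$ be an open disc meeting $\Lambda$. An analytic function on $U$ which vanishes on $\Lambda\cap U$ is identically zero.*

*Proof.* Difference quotients along the two directions show that the gradient vanishes on $\Lambda\cap U$. By induction, so do all higher derivatives. ∎
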